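\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the fractional Hopf Lemma for sign-changing solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Hopf Lemma of Dipierro, Soave and Valdinoci for sign-changing supersolutions of integro-differential equations. We subtract $(r^2-|x|^2)_+^s$ from the positive part of the supersolution and evaluate the operator at one minimum point. No subsolution is constructed and no comparison principle is invoked. Getoor's formula is not needed either: the product of the roots of a quadratic polynomial takes its place.
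\end{abstract}

\maketitle

\section{Introduction}

This note concerns the boundary growth of supersolutions of nonlocal equations that have a sign near a boundary point, but not necessarily elsewhere. Our starting point is the following problem.

\begin{question}\label{Q}
Dipierro, Soave and Valdinoci \cite{DSV} showed that such a supersolution, if it grows faster than the power $2s$, grows at least like the power $s$. Can this be read directly from the definition of the operator?
\end{question}

Earlier fractional Hopf Lemmas assume a global sign \cite{GS} or antisymmetry \cite{FJ}, and examples in \cite{DSV} show that a local sign alone is not enough. The proof in \cite{DSV} quotes the formula $L(1-|x|^2)_+^s=\mathrm{const}$ in $B_1$, which goes back to Getoor \cite{Ge}. It then adds a bump function to produce a strict subsolution in an annulus, rescales it, corrects it by the negative part of the supersolution, and applies the comparison principle.

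DelaTorre and Parini \cite{DP} weakened the growth assumption in the case of the fractional Laplacian with zero exterior datum. They too use Getoor's formula and a bump function, together with a weak minimum principle in small balls. Cabeza, Nornberg and dos Prazeres \cite{CNP} adapted the scheme of \cite{DSV} to extremal operators. See also \cite{OS} for the fractional $p$-Laplacian, and \cite{FW} for a criterion based on the $s$-harmonic extension.
\medskip

We answer Question~\ref{Q} affirmatively, in the full setting of \cite{DSV}, which we now recall. Let $s\in(0,1)$, let $0<\lambda\le\Lambda$, and let $a:S^{n-1}\to[\lambda,\Lambda]$ be measurable and even. Set
\begin{equation}\label{defL}
Lu(x):=\lim_{\e\searrow0}\int_{|y|>\e}\big(u(x)-u(x+y)\big)K(y)\,dy,
\qquad K(y):=\frac{a(y/|y|)}{|y|^{n+2s}}.
\end{equation}
For an open set $\Omega\subseteq\R^n$, the class $\mathcal Z_\Omega$ consists of the continuous $u:\R^n\to\R$ such that $|u(x)|/(1+|x|^{n+2s})$ is integrable and $Lu$ exists at each point of $\Omega$. We write $u^\pm:=\max\{\pm u,0\}$.

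The interior sphere condition at $x_0\in\partial\Omega$ provides a unit vector $\nu$ and a radius $\bar r>0$ such that
\[
B_r(x_r)\subseteq\Omega\quad\text{for all }r\in(0,\bar r],\qquad\text{where }x_r:=x_0+r\nu.
\]
The growth of $u$ at $x_0$ is measured by
\[
\Phi(r):=r^{-2s}\inf_{B_{r/2}(x_r)}|u|.
\]

\begin{theorem}\label{main}
Let $\Omega\subseteq\R^n$ be open, with an interior sphere at $x_0\in\partial\Omega$, and let $L$ be as in \eqref{defL}. Let $u\in\mathcal Z_\Omega$ satisfy
\begin{equation}\label{hyp}
Lu\ge Vu\quad\text{in }\Omega\qquad\text{and}\qquad u\ge0\quad\text{in }B_R(x_0),
\end{equation}
for some $R>0$ and some $V:\Omega\to\R$ with $V^-$ bounded. Assume that
\begin{equation}\label{growth}
\limsup_{r\searrow0}\Phi(r)=+\infty.
\end{equation}
Given $\beta\in(0,\pi/2)$, let $\mathcal C_\beta$ be the set of $x\in\Omega$ such that $x-x_0$ and $\nu$ form an angle less than $\pi/2-\beta$. Then
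\begin{equation}\label{hopf}
\liminf_{\mathcal C_\beta\ni x\to x_0}\frac{u(x)}{|x-x_0|^s}>0.
\end{equation}
Consequently, with $d:=\dist(\cdot,\partial\Omega)$, if $u/d^s$ extends continuously from $\Omega$ to $x_0$, then its value at $x_0$ is positive.
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem 1.2]{DSV}. As there, the differential inequality and the bound on $V^-$ are used pointwise. The further hypotheses of that statement, namely $u(x_0)=0$, $u>0$ in $\Omega\cap B_R(x_0)$, $V\in L^1_{\rm loc}(\Omega)$ and $u^-\in L^\infty(\R^n)$, are not needed here.
\end{remark}

\begin{remark}
Evaluating the operator at a negative minimum is the standard way to prove nonlocal maximum principles. For nonnegative supersolutions, it is also the mechanism behind the Hopf Lemma of Greco and Servadei \cite{GS}. Our point is that the term usually discarded in the maximum principle is here of size $\Phi(r)$, while all the other terms are bounded independently of $r$. This makes the subsolution of \cite{DSV} unnecessary. The bound on the tail of $u^-$ and the passage from a ball to a cone are condensed forms of the corresponding steps in \cite{DSV}.
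\end{remark}

\begin{remark}
The exponent $s$ comes from Lemma~\ref{barrier} below. Its statement is a weak form of Getoor's formula for stable operators (see \cite[Lemma 5.4]{RO}), and the reduction to lines is well known (see \cite{Dy,Ry}). We have not found in the literature the level set argument by which we prove it, which requires no special functions.
\end{remark}

For completeness we record a variant, which plays no role in the proof of Theorem~\ref{main}. The integral condition in it, and its link with $\limsup\Phi>0$, are due to DelaTorre and Parini \cite[Theorem 4.1 and its proof]{DP}, for weak supersolutions of the fractional Laplacian in $H^s_0(\Omega)$.

\begin{proposition}\label{variant}
If $u>0$ in $\Omega\cap B_R(x_0)$, then Theorem~\ref{main} holds, for every interior sphere at $x_0$, with \eqref{growth} replaced by
\begin{equation}\label{int}
\int_{B_R(x_0)}\frac{u(\xi)}{|\xi-x_0|^{n+2s}}\,d\xi=+\infty.
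\end{equation}
Moreover, \eqref{int} holds as soon as $\limsup_{r\searrow0}\Phi(r)>0$ for some family of balls $B_r(x_r)\subseteq\Omega$ with $x_0\in\partial B_r(x_r)$, whether or not their centers are aligned.
\end{proposition}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{main}, and Section~\ref{sec:var} that of Proposition~\ref{variant}.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We need one lemma. Geometrically, it rests on the intersecting chords theorem: a point inside a ball cuts all the chords through it into two pieces with the same product of lengths.

\begin{lemma}\label{barrier}
Let $k:=\int_{\R^n}\min\{|y|^2,1\}K(y)\,dy<+\infty$. For every $r>0$, the function $v(x):=(r^2-|x|^2)_+^s$ satisfies $Lv\le k$ in $B_r$.
\end{lemma}

\begin{proof}
Fix $x\in B_r$ and $\e>0$, and set $p:=r^2-|x|^2>0$. Note that $Lv(x)$ exists, since $K$ is even and $v$ is bounded and smooth near $x$. We claim that
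\[
I(b):=\int_{|t|>\e}\left(\frac{p-2bt-t^2}{t^2}\right)_+^s\frac{dt}{|t|},\qquad b\in\R,
\]
is smallest at $b=0$. Indeed, the fraction in parentheses exceeds a level $\sigma>0$ exactly when $t$ lies between the roots $-t_1<0<t_2$ of $(1+\sigma)t^2+2bt-p$. Since $t_1t_2=p/(1+\sigma)$, the measure of this superlevel set with respect to $dt/|t|$ on $\{|t|>\e\}$ is
\[
\log^+\frac{t_1}{\e}+\log^+\frac{t_2}{\e}\ \ge\ \log^+\frac{p}{(1+\sigma)\e^2}.
\]
The right-hand side does not depend on $b$, and equality holds for $b=0$, because then $t_1=t_2$. Integrating against $s\sigma^{s-1}\,d\sigma$ over $(0,+\infty)$ gives $I(b)\ge I(0)$.

Now $v(x+t\theta)=(p-2(x\cdot\theta)t-t^2)_+^s$ for $\theta\in S^{n-1}$. As $a$ is even, polar coordinates give
\[
\int_{|y|>\e}v(x+y)K(y)\,dy=\frac12\int_{S^{n-1}}I(x\cdot\theta)\,a(\theta)\,d\theta
\ge\frac12\int_{S^{n-1}}I(0)\,a(\theta)\,d\theta=\int_{|y|>\e}(p-|y|^2)_+^sK(y)\,dy.
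\]
Since $v(x)=p^s$, it follows that
\[
Lv(x)\le\int_{\R^n}\big(p^s-(p-|y|^2)_+^s\big)K(y)\,dy=\int_{\R^n}\big(1-(1-|y|^2)_+^s\big)K(y)\,dy\le k,
\]
where we replaced $y$ by $\sqrt p\,y$ and then used that $\tau^s\ge\tau$ for $\tau\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x\in\Omega\cap B_{R/2}(x_0)$. If $u^-(\xi)\neq0$, then $\xi\notin B_R(x_0)$, and so $|\xi-x|\ge|\xi-x_0|/2$. Since $u^+=u+u^-$, we obtain from \eqref{hyp} that
\begin{equation}\label{plus}
Lu^+(x)=Lu(x)-\int_{\R^n}u^-(\xi)K(\xi-x)\,d\xi\ge-M,
\end{equation}
where
\[
M:=\sup_\Omega V^-\sup_{B_R(x_0)}u+2^{n+2s}\Lambda\int_{\R^n\setminus B_R(x_0)}\frac{u^-(\xi)}{|\xi-x_0|^{n+2s}}\,d\xi<+\infty.
\]

Let $c:=2^{-n-2s}\lambda|B_{1/2}|$. By \eqref{growth}, we can fix $r<\min\{\bar r,R/4\}$ such that
\begin{equation}\label{choice}
c\,(\Phi(r)-1)>M+k.
\end{equation}
Set $v(x):=(r^2-|x-x_r|^2)_+^s$ and $w:=u^+-v$. We claim that $w\ge0$.

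Suppose not. Being continuous, and nonnegative outside $B_r(x_r)$, the function $w$ attains a negative global minimum at some $z\in B_r(x_r)\subseteq\Omega\cap B_{R/2}(x_0)$. Thus $w(\xi)-w(z)\ge0$ for all $\xi\in\R^n$. For $\xi\in B_{r/2}(x_r)$ we have moreover $w(\xi)-w(z)\ge w(\xi)\ge(\Phi(r)-1)r^{2s}$ and $|\xi-z|\le2r$. Hence, by \eqref{plus} and Lemma~\ref{barrier},
\[
M+k\ge-Lw(z)=\int_{\R^n}\big(w(\xi)-w(z)\big)K(\xi-z)\,d\xi
\ge(\Phi(r)-1)r^{2s}\,\frac{\lambda|B_{r/2}|}{(2r)^{n+2s}}=c\,(\Phi(r)-1).
\]
This contradicts \eqref{choice} and proves the claim. Therefore $u\ge v$ in $B_r(x_r)$.

Finally, if $x\in\mathcal C_\beta$ and $|x-x_0|\le r\sin\beta$, then
\begin{equation}\label{cone}
r^2-|x-x_r|^2=2r\,(x-x_0)\cdot\nu-|x-x_0|^2\ge r\sin\beta\,|x-x_0|>0.
\end{equation}
So $x\in B_r(x_r)$ and $u(x)\ge(r\sin\beta)^s|x-x_0|^s$, which gives \eqref{hopf}. The assertion on $u/d^s$ follows from $d(x)\le|x-x_0|$.
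\end{proof}

\section{A weaker growth condition and proof of Proposition~\ref{variant}}\label{sec:var}

\begin{proof}[Proof of Proposition~\ref{variant}]
Given an interior sphere, fix any $r<\min\{\bar r,R/4\}$, and let $v$ and $M$ be as in the previous proof. The set $\overline{B_r(x_r)}\setminus\{x_0\}$ is contained in $\Omega\cap B_R(x_0)$, so $u$ is positive on it. In view of \eqref{cone}, it suffices to show that $w_j:=u^+-v/j$ is nonnegative for some integer $j\ge1$.

Otherwise, each $w_j$ attains a negative global minimum at some $z_j\in B_r(x_r)$. From $0<u(z_j)<r^{2s}/j$ we deduce that $z_j\to x_0$ and $w_j(z_j)\to0$. By \eqref{plus} and Lemma~\ref{barrier},
\[
M+k\ge-Lw_j(z_j)\ge\lambda\int_{\R^n}\frac{w_j(\xi)-w_j(z_j)}{|\xi-z_j|^{n+2s}}\,d\xi.
\]
The integrands are nonnegative and converge almost everywhere to $u^+(\xi)/|\xi-x_0|^{n+2s}$. By Fatou's Lemma this function is integrable, contrary to \eqref{int}.

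For the last assertion, if $|x_r-x_0|=r<R/2$, then $B_{r/2}(x_r)\subseteq B_{2r}(x_0)\subseteq B_R(x_0)$, whence
\[
2^{-n-2s}|B_{1/2}|\,\Phi(r)\le\int_{B_{2r}(x_0)}\frac{u(\xi)}{|\xi-x_0|^{n+2s}}\,d\xi.
\]
If \eqref{int} fails, the right-hand side tends to $0$ as $r\searrow0$, and so does $\Phi(r)$.
\end{proof}

\end{document}
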